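\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}

\begin{document}

\begin{center}
{\LARGE The isolation number of a graph - a short proof\\[1ex] of the one-third bound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Caro and Hansberg showed that every connected graph $G \neq C_5$ on $n \ge 3$ vertices has a set $D$ of at most $\frac{n}{3}$ vertices for which $V(G) \setminus N[D]$ is independent. We give a short, self-contained proof that needs no reduction to smaller graphs and no inspection of small graphs. Unless $G$ is a cycle, one can take for $D$ every third level of a suitable spanning tree. The same argument partitions $V(G)$ into three isolating sets.
\end{abstract}

\section{Introduction}

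By a theorem of Ore \cite{Ore}, a connected graph on $n \ge 2$ vertices can be dominated by at most $\frac{n}{2}$ of them: take the even or the odd levels of a spanning tree. Caro and Hansberg \cite[Theorem 3.1]{CaHa} proved that $\frac{n}{3}$ vertices are enough if an independent set may be left undominated, the only exceptions being $K_2$ and $C_5$. \.Zyli\'nski \cite{Zy} obtained this bound independently, in the language of vertex-edge domination. Our aim is to prove it almost as simply as Ore's bound.

The original proof is an induction along a breadth-first search tree. It uses four reductions, and after each of them the remaining graph needs separate treatment if it is $C_5$ or has at most two vertices. Borg, Fenech and Kaemawichanurat \cite{BFK} extended the bound to the isolation of cliques by another induction, which deletes a closed neighborhood and then goes through the exceptional components that may appear. Boyer and Goddard \cite{BoGo1} condensed the original reductions into a lemma on removable stars, but an induction built on that lemma still meets the remainders $K_2$ and $C_5$. They also proved that there are three disjoint isolating sets, by an induction that ends in Thomassen's classification of the graphs without a separating cycle.

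Here we never pass to a smaller graph, so exceptional remainders do not arise. If the leaves of a spanning tree are independent, its levels taken modulo $3$ give three isolating sets. Such a tree can be grown from any longest path with non-adjacent ends. If there is no such path, the graph is Hamiltonian and we write down an isolating set directly. The graph $C_5$ enters only once, because $5$ is not a sum of threes and fours.

The ingredients are known. Boyer and Goddard \cite{BoGo2} used distances modulo $3$ to find isolating sets in bipartite graphs. Our tree is a depth-first search tree. B\"ohme, Broersma, G\"obel, Kostochka and Stiebitz \cite{BBGKS} showed that a connected graph has a spanning tree with independent leaves unless it is a cycle, a complete graph or a balanced complete bipartite graph. Rerouting a Hamiltonian path along a chord is a classical device, familiar from the study of randomly traceable graphs (see \cite{ChKr}). What is new, as far as we know, is the observation that these ideas together yield the bound for all connected graphs. None of the cited results is assumed below.

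\subsection{Notation}

All graphs $G = (V,E)$ are finite and simple. For $D \subseteq V$, the set $N[D]$ consists of $D$ and all neighbors of vertices of $D$, and we say that $D$ \emph{dominates} the vertices of $N[D]$. The set $D$ is \emph{isolating} if $V \setminus N[D]$ is independent, and the \emph{isolation number} $\iota(G)$ is the least size of an isolating set. In a tree with at least two vertices, the vertices of degree one are the \emph{leaves} and all others are \emph{inner vertices}.

\subsection{Structure of the paper}

Section 2 contains two facts about spanning trees. In Section 3 we prove the bound and its sharpness, and read off the partition into three isolating sets. Section 4 closes with a question.

\section{Basic facts}

\begin{lem}\label{la-levels}
If $G$ has a spanning tree $T$ on at least two vertices whose leaves are independent in $G$, then $V$ can be partitioned into three isolating sets.
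\end{lem}

\begin{proof}
Root $T$ at a leaf and, for $i = 0,1,2$, let $D_i$ be the set of vertices whose depth in $T$ is congruent to $i$ modulo $3$. An inner vertex has a parent and a child, and these three vertices lie in three different sets $D_i$. Hence each $D_i$ dominates all inner vertices. So $V \setminus N[D_i]$ consists of leaves and is independent.
\end{proof}

\begin{lem}\label{la-tree}
Let $G$ be a connected graph on at least three vertices. If some longest path of $G$ has non-adjacent ends, then $G$ has a spanning tree whose leaves are independent in $G$.
\end{lem}

\begin{proof}
Call a tree $T \subseteq G$ on at least two vertices \emph{good} if every neighbor in $G$ of a leaf of $T$ is an inner vertex of $T$. The given path is good, since it cannot be extended and its ends are not adjacent. Let $T$ be a good tree of maximum order. Its leaves are independent, so it remains to show that $T$ is spanning.

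If it is not, there is an edge $xy$ with $x \in V(T)$ and $y \notin V(T)$. Among the paths of $G - V(T)$ that start at $y$, let $Q$ be a longest one, and let $z$ be its last vertex (possibly $z = y$). Joining $Q$ to $T$ by the edge $xy$ gives a larger tree $T'$ whose only new leaf is $z$. All neighbors of $z$ lie in $T'$, by the choice of $Q$. None of them is a leaf of $T$, because $T$ is good and $z \notin V(T)$. Thus $T'$ is good, a contradiction.
\end{proof}

\section{The upper bound}

\begin{thm}[Caro and Hansberg \cite{CaHa}]\label{thm-main}
Every connected graph $G \neq C_5$ of order $n \ge 3$ satisfies $\iota(G) \le \frac{n}{3}$. For each $n \ge 3$, the value $\lfloor \frac{n}{3} \rfloor$ is attained.
\end{thm}

\begin{proof}
If some longest path has non-adjacent ends, Lemmas \ref{la-tree} and \ref{la-levels} partition $V$ into three isolating sets, and we take the smallest one. So assume that
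\begin{equation}\label{eq-ends}
\mbox{the ends of every longest path of $G$ are adjacent.}
\end{equation}
A longest path has at least three vertices, so it closes to a cycle $C$. This cycle is Hamiltonian, for otherwise some edge would leave $C$ and give a longer path. We distinguish two cases.

\medskip\noindent
{\it Case 1: $C$ has a chord.} Write $C = v_1v_2 \ldots v_nv_1$ so that the chord is $v_1v_j$, where $3 \le j \le n-1$. Applying (\ref{eq-ends}) to the Hamiltonian path
\[ v_2 \ldots v_j \; v_1 \; v_n \ldots v_{j+1} \]
shows that $v_2v_{j+1} \in E$. Therefore
\[ v_3 \ldots v_j \; v_1 \, v_2 \; v_{j+1} \ldots v_n \]
is a Hamiltonian path too, and (\ref{eq-ends}) gives $v_3v_n \in E$. Now the set $D = \{v_3, v_6, \ldots, v_{3\lfloor n/3 \rfloor}\}$ dominates $v_2, \ldots, v_{n-1}$ along $C$, and it dominates $v_n$ through the edge $v_3v_n$. At most the vertex $v_1$ is left, so $D$ is isolating.

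\medskip\noindent
{\it Case 2: $G = C$.} As $n \ge 3$ and $n \neq 5$, one of $n$, $n-4$ and $n-8$ is a non-negative multiple of $3$. So, going around $C$, we can cut it into paths of three or four vertices. Let $D$ consist of the first vertex of each path. Then $|D| \le \frac{n}{3}$. Only the third vertices of the four-vertex paths are undominated, and no two of them are adjacent. Hence $D$ is isolating, and the bound is proved.

\medskip
Sharpness follows from the construction in \cite{CaHa}. Take a connected graph $H$ on $p = \lfloor \frac{n}{3} \rfloor$ vertices, attach a path $uu'u''$ with two new vertices to every $u \in V(H)$, and join $n - 3p$ further vertices to one vertex of $H$. An isolating set has to dominate an end of each edge $u'u''$, so it meets each of the $p$ disjoint sets $\{u,u',u''\}$.
\end{proof}

Both exceptions are necessary, since $\iota(K_2) = 1$ and $\iota(C_5) = 2$. The proof also gives the following strengthening, now without Thomassen's classification.

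\begin{cor}[Boyer and Goddard \cite{BoGo1}]\label{cor-partition}
The vertex set of every connected graph $G \neq C_5$ of order $n \ge 3$ can be partitioned into three isolating sets.
\end{cor}

\begin{proof}
Only Cases 1 and 2 above remain to be considered. In Case 1, let $D_i = \{v_k \;|\; k \equiv i \pmod 3\}$ for $i = 0,1,2$. Each of these sets dominates $v_2, \ldots, v_{n-1}$. Moreover, $D_0$ dominates $v_n$, while $D_1$ and $D_2$ dominate $v_1$. So each leaves at most one vertex undominated. In Case 2, the set $D$ and its rotations by one and by two steps are disjoint isolating sets, and the unused vertices can be added to $D$.
\end{proof}

\section{Open problems}

Zhang, Yang and Jin \cite{ZYJ} proposed analogues of Corollary \ref{cor-partition} for cliques and for cycles, and proved them for certain classes of graphs of bounded degree. It would be interesting to know whether a direct coloring like the one above can settle their question for cliques, which reads as follows.

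\begin{prob}[\cite{ZYJ}]
Let $k \ge 3$ and let $G \neq K_k$ be connected. Can $V(G)$ be split into $k+1$ disjoint, possibly empty sets $D_0, \ldots, D_k$ such that no graph $G - N[D_i]$ contains $K_k$?
\end{prob}

\begin{thebibliography}{9}

\bibitem{BBGKS} T. B\"ohme, H. J. Broersma, F. G\"obel, A. V. Kostochka, M. Stiebitz, Spanning trees with pairwise nonadjacent endvertices, \emph{Discrete Math.} {\bf 170} (1997), 219--222.

\bibitem{BFK} P. Borg, K. Fenech, P. Kaemawichanurat, Isolation of $k$-cliques, \emph{Discrete Math.} {\bf 343} (2020), 111879. arXiv:1812.11098.

\bibitem{BoGo1} G. Boyer, W. Goddard, Disjoint isolating sets and graphs with maximum isolation number, \emph{Discrete Appl. Math.} {\bf 356} (2024), 110--116. arXiv:2401.03933.

\bibitem{BoGo2} G. Boyer, W. Goddard, Bounds on independent isolation in graphs, arXiv:2503.09795 (2025).

\bibitem{CaHa} Y. Caro, A. Hansberg, Partial domination - the isolation number of a graph, \emph{Filomat} {\bf 31} (2017), 3925--3944. arXiv:1504.08055.

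\bibitem{ChKr} G. Chartrand, H. V. Kronk, Randomly traceable graphs, \emph{SIAM J. Appl. Math.} {\bf 16} (1968), 696--700.

\bibitem{Ore} O. Ore, \emph{Theory of graphs}, Amer. Math. Soc. Colloq. Publ. {\bf 38}, Providence, R.I., 1962.

\bibitem{ZYJ} G. Zhang, W. Yang, X. Jin, Isolation partitions in graphs, arXiv:2411.03666 (2024).

\bibitem{Zy} P. \.Zyli\'nski, Vertex-edge domination in graphs, \emph{Aequationes Math.} {\bf 93} (2019), 735--742.

\end{thebibliography}

\end{document}
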